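\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{Main}{Main Theorem}
\newtheorem*{MainCor}{Corollary}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}

\newcommand{\Oka}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Infinitesimal Form of Beauville's Conjecture]
{On the Infinitesimal Form of \\ Beauville's Conjecture on Direct Images}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over every curve of genus two, and every curve of higher genus with completely
decomposable Jacobian, a covering and a line bundle are found whose direct image
is unstable and remains so under all first order deformations of the line bundle.
The difference of the Harder-Narasimhan slopes can be made arbitrarily close to one,
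which is optimal. The coverings are complete intersections in the product
of the curve with its Jacobian.
\end{abstract}

\maketitle

\section{Introduction}

This note shows that an unstable direct image of a line bundle cannot always be
moved off its Harder-Narasimhan stratum by a first order deformation of the line bundle.
The natural infinitesimal form of a conjecture of Beauville is therefore false.

All curves are smooth, connected and projective over $\mathbb{C}$. Fix a curve $Y$ of
genus $g\geq 2$, with canonical bundle $K$ and Jacobian $J$, and assume that
\begin{equation}\label{E:hyp}
g=2\ ,\quad\text{or}\quad J \text{ is isogenous to a product of elliptic curves.}
\end{equation}
Our result is the following.

\begin{Main}
Let $Y$ satisfy \eqref{E:hyp}, and let $0<\varepsilon<1/2$. Then there are a curve $X$,
a finite morphism $f:X\to Y$, a line bundle $L$ on $X$, and an exact sequence
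\begin{equation}\label{E:HN}
0\longrightarrow F\longrightarrow f_\ast L\longrightarrow Q\longrightarrow 0
\end{equation}
such that
\begin{itemize}
\item[(a)] $F$ and $Q$ are semistable bundles of the same rank, and
$\mu(F)-\mu(Q)>1-\varepsilon$;
\item[(b)] for every first order deformation $\widetilde L$ of $L$, the subbundle $F$
extends to a subbundle of $f_\ast\widetilde L$.
\end{itemize}
\end{Main}

Beauville conjectured that for $g\geq 2$ and any covering $f$, the direct image of a
general vector bundle on $X$ is stable (see \cite{B1} and \cite[Conj.\ 6.5]{B2}).
He proved this for \'etale coverings, and for line bundles of small Euler
characteristic. Coskun, Larson and Vogt proved it for the general member of every
component of the Hurwitz space of $Y$ \cite{CLV1}. The case of an arbitrary covering is
listed as open in \cite{CLV2}.

If the general $f_\ast L$ were unstable, its maximal destabilizing subbundle would
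satisfy (b). For a fixed covering, the obvious way to prove semistability is thus to show
that (b) never holds. This is the assertion we call the infinitesimal form of the conjecture.
Landesman and Litt \cite{LL1} used an argument of this kind to control the
Harder-Narasimhan filtrations of isomonodromic deformations.

The Main Theorem does not decide Beauville's conjecture in either direction, since the
line bundles it produces are special. Nor do we know whether \eqref{E:hyp} can be removed.
What we do determine is how much (b) says about the slopes.

\begin{MainCor}
Let $Y$ satisfy \eqref{E:hyp}.
{\rm (i)} The supremum of $\mu(F)-\mu(Q)$, over all coverings of $Y$ and all sequences
\eqref{E:HN} which have $F$ and $Q$ semistable and satisfy {\rm (b)}, is equal to $1$.
{\rm (ii)} In the Main Theorem, the scheme of pairs consisting of a line bundle on $X$ and a
subbundle of its direct image has tangent space $H^1(X,\Oka_X)$ at $(L,F)$, but its
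dimension there is less than the genus of $X$.
\end{MainCor}

Curves satisfying the second condition in \eqref{E:hyp} exist in many genera, for example in
genus $1297$, and Ekedahl and Serre asked whether their genus is bounded \cite{ES}.
By the Main Theorem, a proof of the infinitesimal form of the conjecture for all large $g$
would answer that question as well.

The idea of the proof is to choose $F$ and $Q$ first and the covering afterwards.
We take for $F$ and $Q^\ast$ bundles of the kind introduced by Raynaud \cite{R}, so that $F$
maps onto every line bundle of degree one, and every line bundle of degree zero maps into $Q$.
Composition gives homomorphisms from $F$ to $Q$ with a single simple pole, parametrized by
$Y\times J$. By the residue theorem, every homomorphism $Q\to F\otimes K$ is orthogonal
to their residues. It remains to find a curve $X\subset Y\times J$ along whose fibers
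these residues come from the action of $\Oka_X$ on an extension \eqref{E:HN}.
This asks for two configurations of points to be Gale dual, and we obtain it
from a Koszul complex (cf.\ \cite{EP} for Gale duality and complete intersections).
Related failures of generic global generation in genus two appear in \cite{LL2}.

\section{The Petri Map}

In this section $f:X\to Y$ is an arbitrary covering. Let $L$ be a line bundle on $X$, and set
$$
E=f_\ast L\ ,\qquad L'=L^{-1}\otimes K_X\otimes f^\ast K^{-1}\ .
$$
Duality for $f$ gives $E^\ast\simeq f_\ast L'$. If $F\subset E$ is a subbundle with quotient
$Q$, then $Q^\ast\subset f_\ast L'$, and multiplication of local sections of $L$ and $L'$
defines a homomorphism
\begin{equation}\label{E:mult}
F\otimes Q^\ast\otimes K\longrightarrow f_\ast K_X\ .
\end{equation}
We refer to the induced map on global sections,
$$
\pi : H^0(Y,F\otimes Q^\ast\otimes K)\longrightarrow H^0(X,K_X)\ ,
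$$
as the Petri map of $(L,F)$.

\begin{Prop}\label{P:petri}
Condition {\rm (b)} holds if and only if $\pi=0$.
\end{Prop}

\begin{proof}
Let $\eta\in H^1(X,\Oka_X)=H^1(Y,f_\ast\Oka_X)$ be the class of $\widetilde L$.
The class of $f_\ast \widetilde L$ is the image of $\eta$ under the action
$f_\ast\Oka_X\to\End E$. The subbundle $F$ extends exactly when this class
vanishes in $H^1(Y,F^\ast\otimes Q)$. Thus (b) says that
$$
H^1(Y,f_\ast\Oka_X)\longrightarrow H^1(Y,F^\ast\otimes Q)
$$
is zero. The transpose of the action is the multiplication
$f_\ast L\otimes f_\ast L'\to f_\ast(L\otimes L')=(f_\ast\Oka_X)^\ast$, so the Serre dual of
the displayed map is $\pi$.
\end{proof}

The next bound is the analogue of one in \cite{LL1}.

\begin{Prop}\label{P:one}
If $F$ and $Q$ are nonzero and semistable and $\pi=0$, then $\mu(F)-\mu(Q)\leq 1$.
\end{Prop}

\begin{proof}
Otherwise $F\otimes Q^\ast\otimes K$ is semistable of slope greater than $2g-1$, and hence
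globally generated. Then $\pi=0$ forces \eqref{E:mult} to vanish. This is impossible, because
on the irreducible curve $X$ a product of nonzero rational sections is nonzero.
\end{proof}

\section{Technical Lemmas}

We now construct $F$ and $Q$, and prove the facts about $Y\times J$ that will be needed
to construct the covering. Fix $o\in Y$, and let $a:Y\to J=\Pic^0(Y)$ be the map
$y\mapsto\Oka(y-o)$. Let $P$ be the Poincar\'e bundle on $Y\times J$, normalized to be trivial on
$\{o\}\times J$. Set $\Sigma=Y\times J$, with projection $p:\Sigma\to Y$ and fibers $J_y$, and
define $\alpha,\beta:\Sigma\to J$ by
$$
\alpha(y,z)=z\ ,\qquad \beta(y,z)=z-a(y)\ .
$$

Let $N$ be an ample line bundle on $J$, let $l$ be a positive integer, and put $M=N^{\otimes l}$.
Consider the line bundles
$$
G=P\otimes\alpha^\ast M\otimes p^\ast\Oka(o)\ ,\qquad
G'=(p,\beta)^\ast P^{-1}\otimes\beta^\ast M
$$
on $\Sigma$, and define
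\begin{equation}\label{E:FQ}
F=p_\ast G\ ,\qquad Q=(p_\ast G')^\ast\ .
\end{equation}
Since $G$ and $G'$ are ample on the fibers of $p$, these are vector bundles of rank $\chi(M)$, with
$F_y=H^0(J_y,G)$ and $Q_y^\ast=H^0(J_y,G')$.

\begin{Lem}[{cf.\ \cite{R}}]\label{L:slopes}
There is a constant $c>0$, independent of $l$, such that $F$ and $Q$ are semistable of slopes
$1-c/l$ and $c/l$, respectively.
\end{Lem}

\begin{proof}
The bundle $P$ is pulled back from the Poincar\'e bundle on $\widehat J\times J$ by a
nonconstant map $\iota:Y\to\widehat J$. Let $\widehat M$ be the Fourier-Mukai transform of $M$.
Since $(p,\beta)$ is an automorphism of $\Sigma$ over $Y$, we have
$$
F=(\iota^\ast\widehat M)(o)\ ,\qquad Q^\ast=(-\iota)^\ast\widehat M\ .
$$
By \cite[Prop.\ 3.11]{M}, the pullback of $\widehat M$ under the isogeny
$\phi_M:J\to\widehat J$ is a direct sum of copies of a line bundle numerically equivalent to $M^{-1}$.
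Hence each of $F$ and $Q$ becomes a sum of line bundles of equal degree on an \'etale covering of
$Y$, and so is semistable.

Write $c_1(\widehat M)/\rk\widehat M=-x_l$. Then $\phi_M^\ast x_l=l\,c_1(N)$ and
$\phi_M=l\phi_N$. It follows that $x_1$ is ample and that $x_l=x_1/l$.
Take $c=\deg\iota^\ast x_1$.
\end{proof}

\begin{Lem}\label{L:residue}
{\rm (i)} $G\otimes G'\simeq\alpha^\ast M\otimes\beta^\ast M\otimes p^\ast K(o)^{-1}$.

\noindent
{\rm (ii)} The multiplication map
$$
H^0(Y,F\otimes Q^\ast\otimes K)\longrightarrow H^0(\Sigma,G\otimes G'\otimes p^\ast K)
$$
is zero.
\end{Lem}

\begin{proof}
We work on $Y\times\Sigma$, with coordinates $(y',y,z)$, and indicate pullbacks by
subscripts. Let $\Delta\simeq\Sigma$ be the divisor $y'=y$. The additivity of the Poincar\'e
bundle and the seesaw principle give
$$
P_{y',z}\otimes P^{-1}_{y',z-a(y)}\simeq P_{y',a(y)}
\simeq\Oka(\Delta)\otimes\Oka(-o)_{y'}\otimes\Oka(-o)_{y}\ .
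$$
Regard $Q^\ast_{y'}$ as the space of sections of $P^{-1}\otimes M$ over $\{y'\}\times J$.
Evaluating at $z$ and at $z-a(y)$, respectively, we obtain homomorphisms
\begin{align*}
u &: F_{y'}\longrightarrow P_{y',z}\otimes M_z\otimes\Oka(o)_{y'}\ ,\\
v &: Q^\ast_{y'}\longrightarrow P^{-1}_{y',z-a(y)}\otimes M_{z-a(y)}\ .
\end{align*}
Their restrictions to $\Delta$ are the evaluation maps $p^\ast F\to G$ and $p^\ast Q^\ast\to G'$.
The target of $u\otimes v$ is
$$
\Oka(\Delta)\otimes M_z\otimes M_{z-a(y)}\otimes\Oka(-o)_y\ ,
$$
and restricting this line bundle to $\Delta$ proves (i).

Now let $\varphi\in H^0(Y,F\otimes Q^\ast\otimes K)$, and fix $(y,z)\in\Sigma$. Only the first
factor in the last display depends on $y'$. So the restriction of $(u\otimes v)(\varphi)$ to
$Y\times\{(y,z)\}$ is a section of $K(y)$, that is, a differential with at most one simple pole.
Its residue is zero, which means that it vanishes at $y'=y$ as a section of $K(y)$.
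Thus $(u\otimes v)(\varphi)$ vanishes along $\Delta$, and this is (ii).
\end{proof}

\begin{Lem}\label{L:positive}
Let $A$ be an abelian variety, $N_0$ an ample line bundle on $A$, $b:Y\to A$ a nonconstant map,
and $C$ a line bundle on $Y$. Suppose that
\begin{equation}\label{E:large}
\tfrac{l}{2}\deg b^\ast N_0-\deg C>2g-1\ .
\end{equation}
Then for every $\xi\in\Pic^0(A)$, the line bundle
$$
H=(N_0^{\otimes l}\otimes\xi)_z\otimes (N_0^{\otimes l})_{z-b(y)}\otimes C^{-1}_y
$$
on $Y\times A$ is ample and globally generated.
\end{Lem}

\begin{proof}
Choose a connected \'etale covering $Y'\to Y$, of degree $e$ say, on which $b=2b'$ for some map
$b':Y'\to A$. Pull $H$ back to $Y'\times A$ and substitute $z=w+b'$. By the theorem of the square,
the result restricts to $N_0^{\otimes 2l}\otimes\xi$ on every fiber over $Y'$. By the seesaw
principle it is therefore of the form $S\boxtimes(N_0^{\otimes 2l}\otimes\xi)$.
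Setting $w=0$, we see that $(\deg S)/e$ is the left hand side of \eqref{E:large}.

It follows that $H$ is ample, and that its direct image on $Y$ is semistable of slope greater than
$2g-1$. The direct image is thus globally generated. Since $N_0^{\otimes 2l}\otimes\xi$ is globally
generated and has no higher cohomology, $H$ is globally generated too.
\end{proof}

\begin{Lem}\label{L:acyclic}
Let $B\subset J$ be an abelian subvariety, and let $T$ be a line bundle on $J$ which is algebraically
equivalent to a pullback from $J/B$. If $T|_B$ is nontrivial, then $H^j(J,T)=0$ for all $j$.
\end{Lem}

\begin{proof}
Elements of $\Pic^0(J)$ are translation invariant. Hence $T$ restricts to a nontrivial,
algebraically trivial line bundle on every fiber of $J\to J/B$. All of its direct images on
$J/B$ therefore vanish.
\end{proof}

\section{Proof of the Main Theorem}

We first choose, for $i\in\mathbb{Z}/g$, a surjection $J\to A_i$ onto an abelian surface, an ample
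line bundle $N_i$ on $A_i$, and an element $\xi_i\in\Pic^0(A_i)$. The same letters will denote the
pullbacks to $J$.

\medskip
\noindent\emph{Case I\/}: $g=2$. Let $A_1=A_2=J$, let $N_1=N_2$ be a principal polarization, and let
$\xi_1=\xi_2^{-1}$ be general.

\medskip
\noindent\emph{Case II\/}: $g\geq 3$. Fix an isogeny $(q_j):J\to\prod_{j\in\mathbb{Z}/g}E_j$ onto a
product of elliptic curves. Let $\zeta_j\in\Pic^0(E_j)$ be general, and set
$$
A_i=E_i\times E_{i+1}\ ,\quad N_i=\Oka_{E_i}([0])\boxtimes\Oka_{E_{i+1}}([0])\ ,\quad
\xi_i=\zeta_i\boxtimes\zeta_{i+1}^{-1}\ .
$$

In both cases $N=\bigotimes_i N_i$ is ample on $J$, and $\bigotimes_i\xi_i$ is trivial.
Define $G$, $G'$, $F$ and $Q$ from this $N$, as in the previous section. Put $C_1=K(o)$ and
$C_i=\Oka_Y$ for $i\neq 1$, and define line bundles on $\Sigma$ by
$$
H_i=\alpha^\ast(N_i^{\otimes l}\otimes\xi_i)\otimes\beta^\ast N_i^{\otimes l}\otimes p^\ast C_i^{-1}\ ,
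\qquad H_I=\bigotimes_{i\in I}H_i\quad (I\subset\mathbb{Z}/g)\ .
$$
By Lemma \ref{L:residue} (i),
\begin{equation}\label{E:product}
H_1\otimes\cdots\otimes H_g\simeq G\otimes G'\ .
\end{equation}

Since $a(Y)$ generates $J$, each map $Y\to A_i$ is nonconstant. We may therefore fix $l$ so large
that $2c/l<\varepsilon$ and that \eqref{E:large} holds for every $i$. This choice does not depend on
the $\xi_i$, which we take to be general for the given $l$. Part (a) of the theorem now holds by
Lemma \ref{L:slopes}. By Lemma \ref{L:positive}, each $H_i$ is the pullback of an ample and
globally generated line bundle on $Y\times A_i$.

\begin{Lem}\label{L:middle}
Let $I$ be a nonempty proper subset of $\mathbb{Z}/g$. Then for every $y\in Y$, the
restrictions of $G\otimes H_I^{-1}$ and $G'\otimes H_I^{-1}$ to $J_y$ have no cohomology.
\end{Lem}

\begin{proof}
By \eqref{E:product}, $G'\otimes H_I^{-1}$ is dual to $G\otimes H_{I^c}^{-1}$, where $I^c$ is the
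complement of $I$. By Serre duality it is thus enough to treat $T_y=(G\otimes H_I^{-1})|_{J_y}$.
Its class is
\begin{equation}\label{E:class}
l\,\Bigl(\,\sum_{i\notin I}c_1(N_i)-\sum_{i\in I}c_1(N_i)\Bigr)\ .
\end{equation}

In Case I this is zero, and we put $B=J$. In Case II, let $\partial I$ be the set of $j$ such that
exactly one of $j-1$ and $j$ lies in $I$. This set has at least two elements. Let $B$ be the identity
component of $\bigcap_{j\notin\partial I}\ker q_j$, which maps isogenously onto
$\prod_{j\in\partial I}E_j$. The factors $E_j$ with $j\in\partial I$ cancel from \eqref{E:class}, while
$$
\bigotimes_{i\in I}\xi_i=\bigotimes_{j\in\partial I}q_j^\ast\zeta_j^{\pm 1}\ .
$$

In either case, then, $\dim B\geq 2$, the class \eqref{E:class} comes from $J/B$, and the restriction
$\xi_B$ of $\bigotimes_{i\in I}\xi_i$ to $B$ is a general point of $\Pic^0(B)$. We can write
$T_y|_B=\tau(y)\otimes\xi_B^{-1}$, where the morphism $\tau:Y\to\Pic^0(B)$ does not depend on
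the $\xi_i$. The image of $\tau$ has dimension at most one, so it does not contain $\xi_B$.
The result follows from Lemma \ref{L:acyclic}.
\end{proof}

Let $X\subset\Sigma$ be the common zero locus of general sections of $H_1,\ldots,H_g$.

\begin{Lem}\label{L:curve}
$X$ is a smooth connected curve, and $f=p|_X$ is finite of degree $2\chi(M)$.
\end{Lem}

\begin{proof}
By Lemma \ref{L:middle} and \eqref{E:product}, the intersection number of $H_1,\ldots,H_g$ on a
fiber is
$$
\sum_I(-1)^{|I|}\chi(J_y,G\otimes H_I^{-1})
=\chi(J_y,G)+(-1)^g\chi(J_y,G'^{-1})=2\chi(M)\ .
$$
This is positive, so $X$ meets every fiber. By Bertini's theorem $X$ is smooth of pure dimension one.
It remains to prove that it is connected.

For $I\neq\emptyset$, the bundle $H_I$ is the pullback of an ample line bundle on the image of $\Sigma$
in $Y\times\prod_{i\in I}A_i$. In both cases this image has dimension at least $|I|+1$.
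We use the Kawamata-Viehweg theorem in the following form: if $H$ is a nef line bundle of numerical
dimension $\nu$ on a smooth projective variety, then $H^j(H^{-1})=0$ for $j<\nu$
(see \cite[\S 4.3]{L}). It gives $H^{|I|}(\Sigma,H_I^{-1})=0$ for all $I\neq\emptyset$. From the
Koszul resolution of the ideal sheaf $\mathcal{I}_X$ we deduce that $H^1(\Sigma,\mathcal{I}_X)=0$.
Hence $h^0(\Oka_X)=1$.
\end{proof}

Set $L=G|_X$. The canonical bundle of $\Sigma$ is $p^\ast K$, so adjunction and \eqref{E:product}
give
$$
G'|_X\simeq L^{-1}\otimes K_X\otimes f^\ast K^{-1}=L'\ .
$$
Restriction from $\Sigma$ to $X$ defines homomorphisms
\begin{equation}\label{E:restrict}
F\longrightarrow f_\ast L\ ,\qquad Q^\ast\longrightarrow f_\ast L'=(f_\ast L)^\ast\ .
\end{equation}

We claim that both are injective on every fiber. The scheme $Z=X\cap J_y$ is finite, so it is a
complete intersection in $J_y$. The kernel of the first map at $y$ is
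$H^0(J_y,G\otimes\mathcal{I}_Z)$. Tensor the Koszul resolution of $\mathcal{I}_Z$ with $G$.
By Lemma \ref{L:middle}, every term except the last one, $G'^{-1}$, has no cohomology. Therefore
$$
H^0(J_y,G\otimes\mathcal{I}_Z)\simeq H^{g-1}(J_y,G'^{-1})=0\ ,
$$
since $G'$ is ample on $J_y$. Exchanging $G$ and $G'$ proves the claim for the second map.

Thus $F$ is a subbundle of $f_\ast L$, and $Q$ is a quotient bundle. The composite $F\to Q$ is zero,
because these bundles are semistable and $\mu(F)>\mu(Q)$. By Lemma \ref{L:curve} their ranks add up to
that of $f_\ast L$. This yields the exact sequence \eqref{E:HN}.

Finally, both maps in \eqref{E:restrict} are restrictions. The Petri map of $(L,F)$ is consequently
the multiplication map of Lemma \ref{L:residue} (ii), followed by restriction to $X$. It is therefore
zero, and Proposition \ref{P:petri} gives (b). The Main Theorem is proved.

\medskip
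In Case I the numbers are explicit. We have $c=1$ and $\chi(M)=4l^2$, and \eqref{E:large} holds for
$l\geq 7$. For each such $l$, every curve of genus two therefore has a covering of degree $8l^2$
and a sequence \eqref{E:HN} satisfying (b), with $\mu(F)=1-1/l$ and $\mu(Q)=1/l$.

\section{General Line Bundles}

It remains to prove the Corollary. Part (i) follows from the Main Theorem together with Propositions
\ref{P:petri} and \ref{P:one}. For part (ii) we need to know that a general line bundle obeys a
stronger bound than Proposition \ref{P:one}.

\begin{Prop}\label{P:half}
Let $f:X\to Y$ be any covering. Suppose that for general $L\in\Pic^d(X)$ the Harder-Narasimhan
filtration of $f_\ast L$ has exactly two factors, of slopes $\mu_1>\mu_2$. Then $\mu_1-\mu_2\leq 1/2$.
\end{Prop}

\begin{proof}
Assume that $\mu_1-\mu_2>1/2$. For general line bundles $L$ of degrees $d-1$, $d$ and $d+1$,
respectively, define terms of the Harder-Narasimhan filtration of $f_\ast L$ as follows:
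\begin{itemize}
\item $F_-(L)$ is made up of the factors of slope greater than $\mu_2$;
\item $F_0(L)$ is the factor of slope $\mu_1$;
\item $F_+(L)$ is made up of the factors of slope at least $\mu_1$.
\end{itemize}
The rational maps $L\mapsto\det F_0(L)$ and $L\mapsto\det F_+(L)$ extend to morphisms, and these are
translates of homomorphisms $\gamma_0,\gamma_+:\Pic^0(X)\to J$. By the projection formula,
\begin{equation}\label{E:gamma}
\gamma_0\circ f^\ast=\rk F_0\ ,\qquad \gamma_+\circ f^\ast=\rk F_+
\end{equation}
as endomorphisms of $J$.

Take $L$ general of degree $d-1$, and general points $x,x'\in X$. Set
$$
U=F_-(L)\ ,\quad V=F_0(L(x))\ ,\quad V'=F_0(L(x'))\ ,\quad W=F_+(L(x+x'))\ ,
$$
all regarded as subsheaves of $f_\ast L(x+x')$. Comparing slopes, we find that
$U\subset V\cap V'$ and $V+V'\subset W$. The pair $(L(x),x)$ is general, so $V\cap f_\ast L$ has
colength one in $V$. The same holds for $V'$.

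Suppose that $V$ and $V'$ had the same generic fiber. Then $V\cap f_\ast L=V'\cap f_\ast L$, so that
$(\det V)(-f(x))$ would be independent of $x$. Then $\gamma_0$ would be the norm map, and
\eqref{E:gamma} would give $\rk F_0=\deg f$, which is false. Hence the natural map
\begin{equation}\label{E:square}
V/U\longrightarrow W/V'
\end{equation}
is nonzero at the generic point.

Let $R$ be either side of \eqref{E:square}, and let $s\geq 1$ be its rank. Being a quotient of $V$ or
of $W$, the sheaf $R$ modulo torsion has degree at least $s\mu_1$. On the other hand, $R$ has a
subsheaf of colength at most one which embeds in $f_\ast L/U$ or in $f_\ast L(x')/V'$, respectively.
Therefore $\deg R\leq s\mu_2+1$. Since $\mu_1-\mu_2>1/2$, it follows that $s=1$, that $R$ has no
torsion, and that $\deg R$ is the only integer in $[\mu_1,\mu_2+1]$.

Thus \eqref{E:square} is an isomorphism of line bundles. Its left hand side does not depend on $x'$, so
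$\gamma_+=\gamma_0$. But $\rk F_+=\rk F_0+1$, and this contradicts \eqref{E:gamma}.
\end{proof}

Now let $(L,F)$ be as in the Main Theorem. The scheme of pairs is an open subscheme of the relative
Quot scheme over $\Pic(X)$. Consider the differential at $(L,F)$ of its projection to $\Pic(X)$.
The kernel is $\Hom(F,Q)=0$, and by (b) the image is all of $H^1(X,\Oka_X)$. This identifies the
tangent space.

Near $(L,F)$ the subbundle and the quotient remain semistable, so they are the Harder-Narasimhan
factors. The projection is therefore injective on a neighborhood of $(L,F)$. Since
$\mu(F)-\mu(Q)>1/2$, Proposition \ref{P:half} shows that the image of this neighborhood is not dense
in $\Pic^{\deg L}(X)$. Its dimension is thus less than the genus of $X$, which proves part (ii) of the
Corollary.

\end{document}
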